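# H₂⁺ in a weak magnetic field: susceptibilities of high order and summation of the perturbation series

Claude

*Autonomous unpublished manuscript*

**Abstract.** The weak-field series for the ground-state energy of H₂⁺, and of any other one-electron molecule with fixed nuclei, is studied at arbitrary orientation. The asymptotic form of its coefficients is derived, including the constant factor. The truncation error is also determined: at the optimal order it is half the first omitted term and is exponentially small in $1/B$. The series diverges, but it is Borel summable to the exact energy. For H₂⁺ at every internuclear distance, the high-order susceptibilities grow with inclination and their paramagnetic fraction tends to zero. All results are proved analytically.

*Keywords*: weak magnetic fields, magnetic susceptibility, large-order perturbation theory, Borel summation

## 1. Introduction

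The ion H₂⁺ has long served as the reference molecule in a magnetic field, and accurate energies are available for inclined configurations [1, 2]. Its weak-field response was computed by Hegstrom [3] and is needed for spectroscopy in Penning traps [4]. Medel Cobaxin, Alijah, López Vieyra and Turbiner [5] obtained the susceptibility at the equilibrium distance for all inclinations. They found numerically that it grows with inclination and that its paramagnetic part is small. They also estimated that lowest-order perturbation theory is adequate only up to $B\approx0.04$ a.u. These results on the susceptibility concern the $B^2$ term of the energy.

Much more is known for atoms. Avron, Herbst and Simon [6] proved that the atomic Zeeman series is Borel summable. Avron [7] found the large-order behaviour for hydrogen, and Helffer and Sjöstrand [8] proved it (see the review [9]). An atomic Hamiltonian conserves $L_z$ and is dilation analytic. An inclined molecule has neither property, and we know of no corresponding results for it.

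The aim of this work is to supply them. In the first part we find the large-order coefficients and the truncation error for any one-electron molecule (Theorem 1), separate the diamagnetic and paramagnetic parts (Theorem 2), and specialize to H₂⁺. In the second part we prove Borel summability (Theorem 3). The idea that high orders are governed by one large path is due to Lipatov and was put on a rigorous footing by Spencer [10]. Here the path is a circle through the molecule.

## 2. Hamiltonian

We use atomic units and omit the spin term and the constant nuclear repulsion. For charges $Z_j>0$ fixed at $R_j$ and a field along the $z$-axis,

$$
H(B)=\tfrac12(\hat p+BA)^2+V=\tfrac12\hat p^2+V+\tfrac B2L_z+\tfrac{B^2}{8}\rho^2,\qquad V=-\sum_j\frac{Z_j}{|x-R_j|}, \tag{1}
$$

where $A=\frac12\hat z\times x$ and $\rho$ is the distance from the $z$-axis. For H₂⁺ there are two unit charges a distance $R$ apart. Their midpoint is the origin, and their axis makes an angle $\theta$ with the field.

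Let $E(B)$ be the ground-state energy, $E_0=E(0)=-\kappa^2/2$, and $\psi>0$ the normalized field-free ground state. Put

$$
Z=\sum_jZ_j,\quad \nu=\frac Z\kappa,\quad \sigma=2\nu-\frac12,\quad \alpha=\frac1{\pi\kappa^2},\quad g_k=\alpha^k\,\Gamma(k+\sigma).
$$

Since $H(0)$ is a convex combination of hydrogen-like Hamiltonians of charge $Z$, we have $\nu\ge1$. The perturbation series and its partial sums are

$$
E(B)\sim\sum_ke_kB^k,\qquad S_N(B)=\sum_{k<N}e_kB^k .
$$

Complex conjugation gives $E(-B)=E(B)$, so the odd coefficients vanish. The ordinary susceptibility is $\chi=-2e_2$.

The results involve the amplitude of the tail of $\psi$ in the direction of a unit vector $\omega$,

$$
a(\omega)=\lim_{r\to\infty}r^{1-\nu}e^{\kappa r}\psi(r\omega), \tag{2}
$$

through the constant

$$
D=2\sqrt\pi\,\kappa\left(\frac4{\pi\kappa}\right)^{2\nu}\big\langle a(\omega)\,a(-\omega)\big\rangle_\perp . \tag{3}
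$$

Here $\langle\cdot\rangle_\perp$ is the average over unit vectors perpendicular to the field. Constants $C,c$ may depend on the molecule and its orientation, but not on $B$ or on the order of perturbation theory.

## 3. Solving the electronic Schrödinger equation

### 3.1. Integral equation

Fix $0<\delta\le10^{-4}\kappa^2$ and write $V=U-W$ with $U=\max(V,-\delta)$. Then $W\ge0$ has compact support, $-\delta\le U<0$, and

$$
|\nabla U|\le C(1+|x|)^{-2},\qquad U=-Z/|x|+O(|x|^{-2}).
$$

For $\operatorname{Re}E<-\delta$ define

$$
K(B,E)=W^{1/2}\big(H(B)+W-E\big)^{-1}W^{1/2}.
$$

By the Feynman–Kac–Itô formula [11], its kernel is

$$
\sqrt{W(x)W(y)}\int_0^\infty e^{Et}p_t(x-y)\,\mathbb E\big[e^{iB\mathcal A}F\big]\,dt,\qquad F=e^{-\int_0^tU(X_s)ds}. \tag{4}
$$

Here $p_t(x)=(2\pi t)^{-3/2}e^{-x^2/2t}$, and $X$ is the Brownian bridge from $x$ to $y$ in time $t$. The quantity $\mathcal A=\frac12\int X\wedge dX$ is the signed area of its projection on the plane perpendicular to the field. Reversal of the path exchanges $x$ and $y$ and changes the sign of $\mathcal A$.

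Let $K_k(E)$ be obtained from (4) by replacing $e^{iB\mathcal A}$ with $(i\mathcal A)^k/k!$. The remainder $\mathcal R_k=K-\sum_{j<k}B^jK_j$ is obtained by replacing it with

$$
\frac{(iB\mathcal A)^k}{k!}\,\Theta_k(B\mathcal A),\qquad \Theta_k(z)=k\int_0^1(1-s)^{k-1}e^{izs}ds .
$$

For real $z$ we have $|\Theta_k(z)|\le1$. If $z/k\to\mu$ as $k\to\infty$, then $\Theta_k(z)\to(1-i\mu)^{-1}$.

The area of a Brownian loop has exponential tails (see (8) below). By scaling,

$$
\mathbb E|\mathcal A|^k\le k!\,C^k(1+t)^k\qquad(x,y\in\operatorname{supp}W). \tag{5}
$$

Also $F\le e^{\delta t}$, and $\sqrt{W(x)W(y)}/|x-y|$ is square integrable. Hence all these operators are Hilbert–Schmidt and holomorphic in $E$, and $\|\mathcal R_k\|=O(|B|^k)$ for real $B$.

The Birman–Schwinger principle [12] states that a real $E$ is the simple lowest eigenvalue of $H(B)$ exactly when $1$ is the simple largest eigenvalue of $K(B,E)$. This is the case for $K_*=K_0(E_0)$, with eigenvector $w=W^{1/2}\psi$.

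Every bounded operator $K$ near $K_*$ therefore has one eigenvalue near $1$, which depends holomorphically on $K$. Write it as $1+\Lambda(K)/\|w\|^2$. Then

$$
\Lambda(K_*)=0,\qquad \Lambda'(K_*)[T]=\langle w,Tw\rangle,\qquad \langle w,K_0'(E_0)w\rangle=1,\qquad \langle w,K_1(E_0)w\rangle=0. \tag{6}
$$

The third identity follows from $(H(0)+W-E_0)^{-1}W\psi=\psi$, and the fourth from path reversal.

For small real $B$, the energy $E(B)$ is thus the solution near $E_0$ of $\Lambda(K(B,E))=0$. In particular it has an asymptotic series, and $e_k$ depends only on $K_0,\dots,K_k$.

### 3.2. Long paths

We first control the Coulomb tail along a path that escapes at finite speed.

**Lemma 1.** *For $0\le s\le T$ let $\gamma_s$ and $x_s$ be deterministic, with $|\gamma_s|\ge\kappa s/2$ and $|x_s|\le M$. Let $\zeta_s$ be a continuous centred Gaussian process with covariance matrix at most $s\mathbb 1$. Put*

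$$
\Delta_S=\int_S^T\big|U(x_s+\gamma_s+\zeta_s)-U(\gamma_s)\big|\,ds .
$$

*Then $\mathbb Ee^{8\Delta_0}\le C$ and $\mathbb E\Delta_S\le CS^{-1/2}$, where $C$ depends only on $M$, $\kappa$ and $U$.*

*Proof.* Call a time $s$ bad if $|x_s+\zeta_s|>\kappa s/4$.

At all other times the integrand is at most $C(1+|\zeta_s|)(1+s)^{-2}$. The integral of this bound has all exponential moments. This follows from Jensen's inequality for the finite measure $(1+s)^{-3/2}ds$.

At bad times the integrand is at most $\delta$. For large $s$ a bad time requires $|\zeta_s|>\kappa s/5$. Since $\mathbb Ee^{|\zeta_s|^2/4s}\le2^{3/2}$, the probability that $s$ is bad is at most $Ce^{-\kappa^2s/100}$. The total length $m$ of the bad times satisfies

$$
e^{\lambda m}\le1+\lambda\int_0^Te^{\lambda s}\,\mathbf 1_{\{s\text{ bad}\}}\,ds .
$$

So $\mathbb Ee^{16\delta m}\le C$, because $16\delta<\kappa^2/100$. The Cauchy–Schwarz inequality gives the first claim. Taking expectations of the two pointwise bounds gives the second. ∎

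Let $\beta_s$ be a Brownian motion. By Lemma 1 the limit

$$
\Phi_\omega(x)=\lim_{S\to\infty}S^{-\nu}\exp\Big(-\int_0^SU(x+\kappa\omega s+\beta_s)\,ds\Big)
$$

exists almost surely and is positive. Its mean $h_\omega(x)=\mathbb E\Phi_\omega(x)$ is locally bounded.

Tails of eigenfunctions have long been studied by path integrals [13]. We need the following form of the amplitude.

**Lemma 2.** *The limit (2) exists, is positive, and equals*

$$
a(\omega)=\frac1{2\pi\kappa^\nu}\int W(x)\psi(x)\,e^{\kappa\omega\cdot x}h_\omega(x)\,dx. \tag{7}
$$

*Proof.* We have $\psi(y)=\int G(x,y)W(x)\psi(x)\,dx$, where $G=\int_0^\infty e^{E_0t}p_t(x-y)\,\mathbb E[F]\,dt$. Without $F$ this time integral equals $e^{-\kappa|x-y|}/(2\pi|x-y|)$.

Put $y=r\omega$ and $v=r/t$. Since $F\le e^{\delta t}$, the times with $|\kappa t/r-1|>0.1$ contribute $O(e^{-1.004\kappa r})$.

For the other times apply Lemma 1 with $\gamma_s=v\omega s$, $x_s=(1-s/t)x$, and $\zeta$ a Brownian loop. Note that

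$$
-\int_S^tU(\gamma_s)\,ds=\frac Zv\ln\frac tS+O(1/S).
$$

Hence $t^{-Z/v}F$ is bounded in $L^8$. On a fixed interval $[0,S]$ the loop converges in law to $\beta$. Letting first $r$ and then $S$ tend to infinity gives $t^{-Z/v}\mathbb EF\to h_\omega(x)$ when $v\to\kappa$.

The weight $e^{E_0t}p_t$ has Gaussian decay in $(t-r/\kappa)/\sqrt r$, whereas $|(Z/v-\nu)\ln t|\le C|t-r/\kappa|\,r^{-1}\ln r$. So $t^{Z/v}$ may be replaced by $(r/\kappa)^\nu$. Thus

$$
r^{1-\nu}e^{\kappa r}G(x,r\omega)\to\frac{e^{\kappa\omega\cdot x}h_\omega(x)}{2\pi\kappa^\nu}
$$

boundedly on $\operatorname{supp}W$, and (7) follows. ∎

### 3.3. Paths of large area

**Proposition.** *(a) For $k\ge1$, real $B$ and $|E-E_0|\le r_k:=\kappa^2/(8k+8)$,*

$$
\|K_k(E)\|\le Cg_k,\qquad \|\mathcal R_k(B,E)\|\le Cg_k|B|^k .
$$

*(b) As $N\to\infty$ through even values, uniformly in $0<B\le1/(\alpha N)$,*

$$
\langle w,\mathcal R_N(B,E_0)w\rangle=(-1)^{N/2}D\,g_NB^N\left[\frac1{1+(\alpha NB)^2}+o(1)\right].
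$$

*Proof.* By (5) we may assume that $k$ is large. By path reversal it is enough to study

$$
I_k(x,y)=\frac1{k!}\int_0^\infty e^{t\operatorname{Re}E}p_t(x-y)\,\mathbb E[\mathcal A_+^kF]\,dt,\qquad x,y\in\operatorname{supp}W,
$$

where $\mathcal A_+=\max(\mathcal A,0)$. Let $\tilde I_k$ be the same integral at $E=E_0$, with the extra factor $\Theta_k(B\mathcal A)$ in the expectation. By (5), the times $t\le1$ contribute at most $C^k/|x-y|$, and $C^k=o(g_k)$. From now on $t\ge1$.

*Step 1: separation of the circle.* Write $X_s=x+(y-x)s/t+\Xi_s$, with $\Xi$ a Brownian loop. Identify the perpendicular plane with $\mathbb C$. Lévy's expansion [14] of the planar part of the loop and of its area is

$$
\Xi_s^\perp=\sqrt t\sum_{j\ne0}\frac{\xi_j}{\sqrt2\,\pi ij}\big(e^{2\pi ijs/t}-1\big),\qquad
\mathcal A(\Xi)=\frac t{2\pi}\sum_{j\ge1}\frac{|\xi_j|^2-|\xi_{-j}|^2}j . \tag{8}
$$

The $\xi_j$ are independent complex Gaussians with $\mathbb E|\xi_j|^2=1$.

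Put $\xi_1=\sqrt\tau\,\omega$. Then $\tau$ has density $e^{-\tau}$ and $\omega$ is uniform on the unit circle. With $v=\sqrt{2\tau/t}$, the term $j=1$ is the circle

$$
\gamma_s=\frac{vt}{2\pi i}\,\omega\,\big(e^{2\pi is/t}-1\big),\qquad |\gamma_s|=\frac{vt}\pi\sin\frac{\pi s}t .
$$

The rest, $\zeta=\Xi-\gamma$, is independent of $(\tau,\omega)$ and has covariance at most $\min(s,t-s)\mathbb 1$.

Let a bar denote the time average. Integration by parts gives $\mathcal A=\mathcal A(\Xi)+\bar\Xi\wedge(y-x)+\frac12x\wedge y$. Hence

$$
\mathcal A=\frac t{2\pi}(\tau+\eta),\qquad \eta=\eta_0+v\,\omega\cdot(x-y)+\eta_1 .
$$

Here $\eta_0$ is the second sum in (8) without $|\xi_1|^2$. The term $\eta_1$ is Gaussian, with mean and variance $O(1/t)$. For $0\le\lambda<2$,

$$
\mathbb Ee^{\lambda\eta_0}=\frac1{1+\lambda}\prod_{j\ge2}\Big(1-\frac{\lambda^2}{j^2}\Big)^{-1},\qquad\text{so}\quad \mathbb Ee^{\eta_0}=1. \tag{9}
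$$

Expectations now refer to $\zeta$ only. Hölder's inequality gives $\mathbb Ee^{\lambda\eta}\le Ce^{Cv}\le Ce^{C'\sqrt\tau}$ for $0\le\lambda\le5/3$. The part $t\ge1$ of $I_k$ is

$$
\int_1^\infty dt\;e^{t\operatorname{Re}E}p_t(x-y)\Big(\frac t{2\pi}\Big)^k\int_0^\infty d\tau\,\frac{\tau^ke^{-\tau}}{k!}\,\Big\langle\mathbb E\big[(1+\eta/\tau)_+^kF\big]\Big\rangle_\perp . \tag{10}
$$

*Step 2: the negligible region.* Put $t_k=2k/\kappa^2$, and let $\Omega_k$ be the region $|\tau/k-1|\le0.1$, $|t/t_k-1|\le0.1$. Outside it we use

$$
F\le e^{\delta t},\qquad (\tau+\eta)_+^k\le k!\,\lambda^{-k}e^{\lambda(\tau+\eta)} .
$$

Choose $\lambda=10/9$ for $\tau<0.9k$, $\lambda=10/11$ for $\tau>1.1k$, and $\lambda=1$ in between. Apart from the factor $e^{\delta t}$, the three $\tau$-integrals are at most $e^{o(k)}$ times

$$
(0.9e^{0.1})^k,\qquad (1.1e^{-0.1})^k,\qquad 1,
$$

respectively. The first two are below $e^{-0.004k}$.

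The $t$-integral, including $e^{\delta t}$, is a Gamma integral. It is at most $g_ke^{0.0003k}$. Its part with $|t/t_k-1|>0.1$ is at most $g_ke^{-0.004k}$. So the complement of $\Omega_k$ contributes $O(g_ke^{-ck})$.

*Step 3: the main region.* On $\Omega_k$ we have $0.9\kappa\le v\le1.11\kappa$. Thus $|\gamma_s|\ge\kappa s/2$ for $s\le t/2$. Lemma 1 applies to the first half of the path, and to the second half run backwards. For $1\le S\le t/2$,

$$
-\int_S^{t/2}U(\gamma_s)\,ds=\frac Zv\ln\cot\frac{\pi S}{2t}+O(1/S), \tag{11}
$$

and the same holds for the second half. Therefore $\hat F=(2t/\pi)^{-2Z/v}F$ is bounded in $L^4$.

Also $(1+\eta/\tau)_+^k\le e^{k\eta/\tau}$ is bounded in $L^{3/2}$, since $k/\tau\le10/9$. The product $(1+\eta/\tau)_+^k\hat F$ is then bounded in $L^{12/11}$, and so is uniformly integrable.

Now let $k\to\infty$ with $\tau/k\to1$, $t/t_k\to1$ and $\alpha kB\to\mu$. Then $v\to\kappa$. For fixed $S$ and $s\le S$ we have $\gamma_s\to\kappa\omega s$ and $\gamma_{t-s}\to-\kappa\omega s$.

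The processes $\zeta_s$ and $\zeta_{t-s}$ on $[0,S]$ converge in law to two independent Brownian motions, which are independent of the $\xi_j$. Indeed, all these variables are jointly Gaussian, the mixed covariances are $O(t^{-1/2})$, and the increments of each component of $\zeta$ have variance at most $|s-s'|$. The variable $\eta_0$ is an $L^2$-limit of functions of finitely many $\xi_j$, with an error independent of $t$.

Letting $S\to\infty$ by Lemma 1 and (11), we obtain in law

$$
(\eta,\hat F)\to\big(\eta_0+\kappa\,\omega\cdot(x-y),\ \Phi_\omega(x)\,\Phi_{-\omega}(y)\big),
$$

with $\eta_0$ and the two factors $\Phi$ mutually independent. Moreover $B\mathcal A/k\to\mu$ in probability. By (9) and uniform integrability,

$$
\mathbb E\big[(1+\eta/\tau)_+^k\,\hat F\,\Theta_k(B\mathcal A)\big]\to\frac{e^{\kappa\omega\cdot(x-y)}h_\omega(x)h_{-\omega}(y)}{1-i\mu}.
$$

*Step 4: integration.* In (10) write $F=\hat F\,(2t/\pi)^{2\nu}(2t/\pi)^{2Z/v-2\nu}$. The variables $\tau$ and $t$ then carry the Gamma weights $\tau^ke^{-\tau}$ and $t^{k+\sigma-1}e^{-\kappa^2t/2}$. These are concentrated within $O(\sqrt k)$ of $k$ and $t_k$.

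On $\Omega_k$ the logarithm of $(2t/\pi)^{2Z/v-2\nu}$ is bounded in modulus by $C(|\tau-k|+|t-t_k|)\,k^{-1}\ln k$. So this factor tends to $1$ in mean. Also $e^{r_kt}\le C$ on $\Omega_k$.

It follows that $I_k\le Cg_k/|x-y|$, which proves (a). For $x\ne y$ it also follows that

$$
\frac{\tilde I_k(x,y)}{g_k}\to(2\pi)^{-3/2}\Big(\frac2\pi\Big)^{2\nu}\Big(\frac2{\kappa^2}\Big)^{\sigma}\,\frac{\big\langle e^{\kappa\omega\cdot(x-y)}h_\omega(x)h_{-\omega}(y)\big\rangle_\perp}{1-i\mu}.
$$

For even $N$, path reversal gives

$$
\langle w,\mathcal R_Nw\rangle=(iB)^N\,2\operatorname{Re}\iint W\psi(x)\,\tilde I_N(x,y)\,W\psi(y)\,dx\,dy .
$$

Dominated convergence and (7) give (b), with the constant (3), along any sequence with $\alpha NB\to\mu$. Uniformity follows because $\mu$ ranges over the compact interval $[0,1]$. ∎

### 3.4. Results

**Theorem 1.** *For every one-electron molecule (1), at every orientation,*

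$$
e_{2n}=(-1)^{n+1}\,D\;\frac{\Gamma(2n+2\nu-\frac12)}{(\pi\kappa^2)^{2n}}\,\big(1+o(1)\big),\qquad n\to\infty, \tag{12}
$$

*with $D>0$ given by (3). As $N\to\infty$ through even values, uniformly in $0<B\le\pi\kappa^2/N$,*

$$
E(B)-S_N(B)=\frac{e_NB^N}{1+(NB/\pi\kappa^2)^2}\,\big(1+o(1)\big). \tag{13}
$$

*Proof.* We show that the operators $K_j$ with $j>N/2$ enter linearly, and that the others have a negligible effect on the remainder. A similar principle for formal power series is due to E. A. Bender [15].

Put $J=N/2$, $b=4/(\alpha N)$, and

$$
P(B,E)=\sum_{j\le J}B^jK_j(E),\qquad |B|\le b,\quad |E-E_0|\le r_N,
$$

where $B$ may be complex. Stirling's formula gives $g_jb^j\le Cj^\sigma(4j/eN)^j$, and $4j/eN\le2/e$ for $j\le J$. Hence $\sum_{2\le j\le J}j\,g_jb^j=O(N^{-2})$.

By (6) and part (a) of the Proposition,

$$
\Lambda(P)=E-E_0+O(N^{-2}).
$$

Cauchy's estimate gives $\partial_EP=K_0'(E_0)+O(1/N)$ on the half-disc $|E-E_0|\le r_N/2$. By Rouché's theorem, $\Lambda(P)=0$ has a unique solution $\mathcal E(B)$. It is holomorphic in $|B|<b$, and $\mathcal E-E_0=O(N^{-2})$.

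Now let $B$ be real, with $0<B\le b/4$. Then $K-P=\mathcal R_{J+1}$ has norm $O(\varrho)$, where $\varrho=g_{J+1}B^{J+1}$ is exponentially small in $N$. Its $E$-derivative is $O(N\varrho)$. So $E(B)-\mathcal E(B)=O(\varrho)$, and Taylor expansion of $\Lambda(K)=0$ gives

$$
E(B)=\mathcal E(B)-\ell_B\big[\mathcal R_{J+1}(B,\mathcal E(B))\big]+O(N\varrho^2),\qquad
\ell_B[T]=\frac{\Lambda'(P)[T]}{\Lambda'(P)[\partial_EP]} . \tag{14}
$$

Here $P$ is evaluated at $(B,\mathcal E(B))$. The functional $\ell_B$ is holomorphic in $|B|<b$ and differs from $\langle w,\cdot\,w\rangle$ by $O(1/N)$. By Stirling's formula, $N\varrho^2=O(e^{-cN}g_NB^N)$.

Insert $\mathcal R_{J+1}=\sum_{J<j<N}B^jK_j+\mathcal R_N$ into (14), and put $f_j(B)=\ell_B[K_j(\mathcal E(B))]$. Cauchy's estimate in $E$ gives

$$
|f_j(B)-f_j(0)|\le Cg_j/N\quad(|B|<b),\qquad
\ell_B[\mathcal R_N]=\langle w,\mathcal R_N(B,E_0)w\rangle+O(g_NB^N/N).
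$$

Next replace $\mathcal E(B)$ and each $B^jf_j(B)$ by its Taylor polynomial of degree less than $N$. By Cauchy's estimate in $B$, the total error is at most

$$
C\Big(\frac Bb\Big)^N\Big(1+\frac1N\sum_{J<j<N}g_jb^j\Big)\le\frac CN\,g_NB^N .
$$

The last inequality holds because $g_{j+1}b/g_j=4(j+\sigma)/N\ge2$ for $j\ge J$, and $g_Nb^N$ grows like $(4/e)^N$.

Thus $E(B)$ equals a polynomial of degree less than $N$, minus $\langle w,\mathcal R_N(B,E_0)w\rangle$, plus $O(g_NB^N/N)$. Letting $B\to0$ identifies the polynomial as $S_N$. Part (b) of the Proposition now gives, uniformly in $B$,

$$
E(B)-S_N(B)=(-1)^{N/2+1}Dg_NB^N\left[\frac1{1+(\alpha NB)^2}+o(1)\right].
$$

Dividing by $B^N$ and letting $B\to0$ gives (12), and then (13). ∎

For hydrogen, $\kappa=\nu=1$ and $a^2=1/\pi$. Then $D=(4/\pi)^{5/2}$, and (12) is Avron's formula [7].

Theorem 1 shows that the series diverges for every $B\ne0$. It also shows that $E(B)$ lies between $S_N(B)$ and $S_{N+2}(B)$ whenever $N$ is large and $(N+2)B\le\pi\kappa^2$.

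If $N$ is the largest even integer not exceeding $\pi\kappa^2/B$, the error is asymptotically half the first omitted term. By Stirling's formula,

$$
|E(B)-S_N(B)|\sim\sqrt{\frac\pi2}\;D\left(\frac{\pi\kappa^2}B\right)^{2\nu-1}e^{-\pi\kappa^2/B},\qquad B\to0. \tag{15}
$$

### 3.5. Magnetic susceptibilities

We extend the decomposition used in [5] to all orders. Let $e^d_{2n}$ be the coefficients of the ground-state energy when the term $BL_z/2$ is removed from (1), and put $e^p_{2n}=e_{2n}-e^d_{2n}$. For $n=1$ these give the usual $\chi^d=-2e_2^d$ and $\chi^p=-2e_2^p$.

**Theorem 2.** *The coefficients $e^d_{2n}$ obey (12), with $\langle a(\omega)a(-\omega)\rangle_\perp$ replaced by $\langle a(\omega)^2\rangle_\perp$ in (3). Consequently*

$$
\lim_{n\to\infty}\frac{e^p_{2n}}{e^d_{2n}}=-\frac{\big\langle\,(a(\omega)-a(-\omega))^2\big\rangle_\perp}{2\,\langle a(\omega)^2\rangle_\perp}\in(-1,0]. \tag{16}
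$$

*Proof.* In (4) the factor $e^{iB\mathcal A}$ becomes $e^{-B^2Q}$, with $Q=\frac18\int_0^t|X_s^\perp|^2ds$. The odd $K_j$ vanish. The coefficient and the remainder of order $k=2n$ are both controlled by $\mathbb E[Q^nF]/n!$, and $\mathbb EQ^n\le n!\,C^n(1+t)^{2n}$ replaces (5).

In place of (8) we use the sine series

$$
\Xi_s^\perp=\sqrt t\sum_{j\ge1}\frac{2\xi_j}{\pi j}\sin\frac{\pi js}t .
$$

With $\xi_1=\sqrt\tau\,\omega$ and $v=2\sqrt{\tau/t}$, its first term is $\gamma_s=(vt/\pi)\,\omega\sin(\pi s/t)$. Orthogonality gives

$$
Q=\Big(\frac t{2\pi}\Big)^2\big(\tau+\eta_0+v\,\omega\cdot(x+y)+\eta_1\big),\qquad \eta_0=\sum_{j\ge2}\frac{|\xi_j|^2}{j^2}.
$$

Again $\eta_1$ is Gaussian with mean and variance $O(1/t)$. Now $\mathbb Ee^{\lambda\eta_0}=\prod_{j\ge2}(1-\lambda/j^2)^{-1}$ is finite for $\lambda<4$ and equals $2$ at $\lambda=1$.

We thus recover (10), with $n$ in place of $k$ in the $\tau$-integral. The main region is centred at $\tau=n$ and $t=t_k$, where again $v=\kappa$. In Step 2 the gain $e^{-0.004n}$ still outweighs the loss $e^{0.0003k}$. Since $|\gamma_s|$ is unchanged, so is (11).

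The limit changes in two ways. Both ends of the path now point along $\omega$, which gives $e^{\kappa\omega\cdot(x+y)}h_\omega(x)h_\omega(y)$. The factor $\mathbb Ee^{\eta_0}=2$ replaces the two orientations of the circle. Hence $\langle w,K_{2n}(E_0)w\rangle\sim(-1)^nD^dg_{2n}$, where $D^d$ is the modified constant.

The proof of (12) now applies. For odd $j<N$ it uses $\mathcal R_j=\mathcal R_{j+1}$ and $g_{j+1}B\le Cg_j$. Equation (16) follows by subtraction. ∎

For H₂⁺ the ground state separates in prolate spheroidal coordinates. Let $r_1,r_2$ be the distances to the nuclei. The angular factor $Y(u)$, with $u=(r_1-r_2)/R$, is the even positive regular solution of

$$
\big((1-u^2)Y'\big)'+(p^2u^2-\lambda)Y=0,\qquad p=\kappa R/2,\qquad Y(0)=1, \tag{17}
$$

where $\lambda$ is the separation constant.

**Corollary.** *For H₂⁺ at every $R>0$ we have $e^p_{2n}/e^d_{2n}\to0$ at every inclination. Moreover*

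$$
\lim_{n\to\infty}\frac{e_{2n}(\theta)}{e_{2n}(0)}=\frac{D(\theta)}{D(0)}=\frac1{2\pi}\int_0^{2\pi}Y(\sin\theta\cos\varphi)^2\,d\varphi, \tag{18}
$$

*and this limit increases strictly on $0\le\theta\le90^\circ$.*

*Proof.* At large distance in the direction $\omega$, we have $r_1+r_2=2r+O(1/r)$ and $|u|\to|\omega\cdot\hat R|$. So $a(\omega)$ is a constant multiple of $Y(\omega\cdot\hat R)$. This function is even, which gives the first claim by (16). It also gives (18), since $\kappa$ does not depend on $\theta$.

By (17),

$$
(1-u^2)Y'(u)=\int_0^u(\lambda-p^2s^2)Y(s)\,ds .
$$

The integral vanishes at $u=1$, and its integrand changes sign once, from positive to negative. Hence $Y'>0$ on $(0,1)$, and (18) increases strictly. ∎

As an illustration take $R=2$, where the tabulated field-free values are $E_0=-1.102634$ and $\lambda=0.81173$ [16]. Then $\pi\kappa^2=6.928$ and $\nu=1.347$. The power series solution of (17) is $Y=1+0.4059u^2+0.0466u^4+0.0025u^6+\dots$, so that

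$$
\frac{D(\theta)}{D(0)}=1+0.406\sin^2\theta+0.097\sin^4\theta+0.013\sin^6\theta+\dots
$$

At $90^\circ$ this ratio is $1.52$. The corresponding second-order ratio in [5] is $1.26$.

## 4. Summing the perturbation series

### 4.1. Complex fields

A complex dilation can turn a complex field into a real one, but it also moves the nuclei. We therefore dilate only the exterior region. This combines the dilation method of [6] with exterior scaling [17].

**Lemma 3.** *Let $0<\epsilon<\pi/2$, and let $\delta$ be small enough. For $E$ in a fixed small disc about $E_0$, the operator $K(B,E)$ continues holomorphically to a sector $\Sigma=\{0<|B|<B_\epsilon,\ |\arg B|<\pi-\epsilon\}$. There, for all $N\ge1$,*

$$
\Big\|K(B,E)-\sum_{j<N}B^jK_j(E)\Big\|\le C^{N+1}N!\,|B|^N. \tag{19}
$$

*Proof.* Choose $L$ so large that the ball of radius $L$ contains $\operatorname{supp}W$. Take a smooth function $m(r)\in[0,1]$ that vanishes for $r\le L$, equals $1$ for large $r$, and satisfies $|rm'|+|r^2m''|\le\epsilon/20$. Put

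$$
f(r)=re^{\phi m(r)},\qquad B=B_+e^{-2\phi},\qquad B_+>0,\quad |\operatorname{Re}\phi|<1,\quad |\operatorname{Im}\phi|<\tfrac12(\pi-\epsilon).
$$

For real $\phi$ the substitution $r\mapsto f(r)$ defines a unitary map, which is the identity on $\operatorname{supp}W$. In terms of $u=r\times(\text{wave function})$, it transforms the quadratic form of $H(B)+W$ into

$$
q[u]=\iint\Big\{\frac{(\partial_r-n)\bar u\,(\partial_r-n)u}{2f'^2}
+\frac{(\nabla_\omega-iBf^2\mathbf a)\bar u\cdot(\nabla_\omega+iBf^2\mathbf a)u}{2f^2}+U(f\omega)|u|^2\Big\}\,dr\,d\omega .
$$

Here $n=f''/2f'$ and $\mathbf a=\frac12\hat z\times\omega$. This expression is holomorphic in $\phi$, because $U(f\omega)$ is given by a convergent multipole expansion for $r\ge L$ when $L$ is large.

*Continuation.* For large $r$ we have exactly $Bf^2=B_+r^2$, which is real. Let $\mathcal H$ be the form domain of $(\hat p+B_+A)^2+1$, with its natural norm.

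The coefficients $e^{i\operatorname{Im}\phi}f'^{-2}$ and $e^{i\operatorname{Im}\phi}r^2f^{-2}$ have arguments of modulus at most $\pi/2-\epsilon/4$, and moduli bounded above and below. The same holds for $-e^{i\operatorname{Im}\phi}E$ when $E$ is near $E_0$. The terms involving $n$, $U$ and $Bf^2-B_+r^2$ are bounded by $(C/L+\delta+C_LB_+)\|u\|_{\mathcal H}^2$. Choosing $\delta$ small, then $L$ large, and then $B_+$ small, we obtain

$$
\operatorname{Re}\;e^{i\operatorname{Im}\phi}\big(q[u]-E\|u\|^2\big)\ge c\,\|u\|_{\mathcal H}^2 . \tag{20}
$$

By the Lax–Milgram theorem, $q-E$ has an inverse $G:\mathcal H^*\to\mathcal H$ that is uniformly bounded and holomorphic in $(\phi,E)$. The diamagnetic and Hardy inequalities bound $W^{1/2}:\mathcal H\to L^2$ uniformly.

For real $\phi$ the operator $W^{1/2}GW^{1/2}$ equals $K(B,E)$. It therefore continues $K$ to an annular sector. The continuations for different $B_+$ agree on a real interval wherever they overlap, so they define one function on $\Sigma$.

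*Remainder.* We have $q=q_0+BT_1+B^2T_2$, with $T_1=\frac12L_z$ and $T_2=\frac18e^{2\phi m}\rho^2$. Let $G_0$ be the inverse of $q_0-E$. At $B_+=0$, the bound (20) survives conjugation by $e^{\mu r}$ for $0\le\mu\le\mu_0$, with $\mu_0$ small (the Combes–Thomas argument [18]). For $\mu'<\mu$ and $i=1,2$,

$$
\|e^{\mu'r}T_iu\|\le C(\mu-\mu')^{-i}\,\|e^{\mu r}u\|_{H^1}.
$$

For a unit vector $\varphi$ define $u_{-1}=0$, $u_0=G_0W^{1/2}\varphi$, and $u_j=-G_0(T_1u_{j-1}+T_2u_{j-2})$. With $\mu_j=\mu_0(1-j/(N+1))$, induction gives

$$
\|e^{\mu_jr}u_j\|_{H^1}\le C(CN)^j,\qquad j<N .
$$

In particular $u_j\in\mathcal H$. Furthermore

$$
(q-E)\sum_{j<N}B^ju_j=W^{1/2}\varphi+B^N(T_1u_{N-1}+T_2u_{N-2})+B^{N+1}T_2u_{N-1}.
$$

Applying $W^{1/2}G$ gives (19), with coefficients $W^{1/2}u_j$. For real $\phi$ these equal $K_j(E)\varphi$, by uniqueness of asymptotic expansions. By holomorphy they do so for all $\phi$. ∎

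### 4.2. Results

**Theorem 3.** *For every one-electron molecule (1), at every orientation, and for every $0<\epsilon<\pi/2$, the energy $E(B)$ continues holomorphically to a sector $0<|B|<B_\epsilon$, $|\arg B|<\pi-\epsilon$. There*

$$
|E(B)-S_N(B)|\le C^{N+1}N!\,|B|^N\qquad\text{for all }N\ge1. \tag{21}
$$

*The Borel transform $\hat E(s)=\sum_ke_ks^k/k!$ has radius of convergence $\pi\kappa^2$ and continues along the positive axis. For all sufficiently small $B>0$,*

$$
E(B)=\int_0^\infty e^{-s}\hat E(Bs)\,ds .
$$

*Proof.* By (19) with $N=1$ and Rouché's theorem, $\Lambda(K(B,E))=0$ has a unique solution near $E_0$ once $B_\epsilon$ is small enough. It is holomorphic in $B$, and it is the ground-state energy for $B>0$.

By (19), $\|K_j\|\le C^{j+1}j!$ on a fixed disc in $E$. Put $b=c/N$ with $c$ small. For $|B|\le b$ the polynomial $\sum_{j<N}B^jK_j$ is within $O(c)$ of $K_0$. So the truncated equation has a bounded solution $\mathcal E_N(B)$, holomorphic in $|B|<b$. Its Taylor polynomial of degree less than $N$ is $S_N$.

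For $|B|\le b/2$, (19) bounds $E-\mathcal E_N$ by $C^{N+1}N!|B|^N$, and Cauchy's estimate bounds $\mathcal E_N-S_N$ by $C(|B|/b)^N$. For $|B|>b/2$, both $E(B)$ and each term of $S_N$ are bounded by $C(2|B|/b)^N$. Since $N^N\le e^NN!$, this proves (21).

Watson's theorem [12, Theorem XII.21] states that a function satisfying (21) in a sector of opening greater than $\pi$ is, for small $B>0$, the Borel sum of its series. The radius of convergence follows from (12). ∎

## 5. Conclusions

The weak-field series of a one-electron molecule has been analysed at arbitrary orientation. Its high orders depend only on the total nuclear charge, the field-free binding energy, and the tail of the field-free wave function in the plane perpendicular to the field. The series diverges, but it determines the energy exactly by Borel summation, and optimal truncation leaves the exponentially small error (15).

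For H₂⁺, the growth of the total and diamagnetic susceptibilities with inclination and the smallness of the paramagnetic part were observed in [5] at second order and at one internuclear distance. They are established here for all sufficiently high orders and at every distance.

The estimates are asymptotic. They do not refine the numerical values of $\chi$, and we have not made explicit the order or the field strength from which they apply. Explicit constants, and the extension to several electrons as in H₂ [19], remain open.

## References

[1] Turbiner A V and López Vieyra J C 2006 *Phys. Rep.* **424** 309

[2] Baye D, Joos de ter Beerst A and Sparenberg J-M 2009 *J. Phys. B* **42** 225102

[3] Hegstrom R A 1979 *Phys. Rev. A* **19** 17

[4] Schiller S, Cornejo J M, Poljakov N, Ospelkaus C, Ulmer S and Bakalov D 2026 arXiv:2605.16585

[5] Medel Cobaxin H, Alijah A, López Vieyra J C and Turbiner A V 2014 H₂⁺ in a weak magnetic field, arXiv:1409.6204

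[6] Avron J E, Herbst I W and Simon B 1981 *Commun. Math. Phys.* **79** 529

[7] Avron J E 1981 *Ann. Phys. (NY)* **131** 73; Avron J E *et al* 1979 *Phys. Rev. Lett.* **43** 691

[8] Helffer B and Sjöstrand J 1986 Résonances en limite semi-classique, *Mém. Soc. Math. France* **24–25**

[9] Simon B 2017 Tosio Kato's work on non-relativistic quantum mechanics, arXiv:1711.00528, section 3

[10] Lipatov L N 1977 *Sov. Phys. JETP* **45** 216; Spencer T 1980 *Commun. Math. Phys.* **74** 273

[11] Simon B 1979 *Functional Integration and Quantum Physics* (New York: Academic)

[12] Reed M and Simon B 1978 *Methods of Modern Mathematical Physics IV* (New York: Academic)

[13] Carmona R and Simon B 1981 *Commun. Math. Phys.* **80** 59

[14] Lévy P 1951 *Proc. Second Berkeley Symp. on Mathematical Statistics and Probability* p 171

[15] Bender E A 1975 *J. London Math. Soc.* (2) **9** 451

[16] Madsen M M and Peek J M 1971 *Atomic Data* **2** 171

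[17] Simon B 1979 *Phys. Lett. A* **71** 211; Hunziker W 1986 *Ann. Inst. H. Poincaré A* **45** 339

[18] Combes J M and Thomas L 1973 *Commun. Math. Phys.* **34** 251

[19] Alijah A, López Vieyra J C, Nader D J, Turbiner A V and Medel Cobaxin H 2019 arXiv:1903.08324
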